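\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cX}{\mathcal X}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cV}{\mathcal V}
\newcommand{\Nf}{N_{f,L}}
\newcommand{\Nbar}{\overline{N_{f,L}}}
\newcommand{\Leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\tD}{\widetilde\Delta}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[A stable law for the modular domain]
{A stable limit law for the spectrum of the modular domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Rudnick proved that smooth counts of the eigenvalues of the modular domain, in a window of width $1/L$ about a random point of $[T,2T]$, have Gaussian fluctuations when $L\to\infty$ and $L=o(\log T)$. He also computed the variance in the much larger range $\pi L<\log T$. In this paper we find the limiting distribution in the upper half of that range, for almost every $L$ and for test functions like the standard bump. It is the symmetric stable law of index $4/3$, on a scale smaller than the standard deviation by a power of $L$. The Central Limit Theorem reappears when the count is divided by a local standard deviation.

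\tableofcontents

\section{Background}

\subsection{Fluctuations}
Count the Laplace eigenvalues of a surface in a window about a large energy $E$, where the window holds $\mathcal L$ levels on average. In the universal regime, where $\mathcal L\to\infty$ and $\mathcal L=o(\sqrt E)$, this count has been conjectured to be Gaussian after centring and scaling. See \cite{ABS} and the discussion in \cite{R}.

\subsection{The modular domain}
On arithmetic surfaces the lengths of closed geodesics have large multiplicities, which make the number variance large \cite{LS}. For $PSL(2,\Z)$, Bogomolny, Leyvraz and Schmit \cite{BLS} analyzed the multiplicities through their Fourier expansion, and Peter \cite{P} proved the resulting formula for their mean square. Rudnick \cite{R} deduced the variance of smooth counts for $\limsup\pi L/\log T<1$. His Central Limit Theorem uses all the moments, and this confines it to $L=o(\log T)$. Sarnak \cite{S} reached somewhat shorter windows for the variance by using Kuznetsov's formula. We know of no published limit law in which $\pi L/\log T$ tends to a constant in $(0,1)$.

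\subsection{Sums of multiplicative phases}
Harper showed that sums of random multiplicative functions \cite{H1}, and zeta sums \cite{H2}, are typically smaller than their standard deviation. The cause is critical multiplicative chaos; see also \cite{SW}. In the random model the limit laws are conditionally Gaussian \cite{GW,HSX}. We borrow two techniques from these works: barriers imposed on an Euler product, and conditioning on prime sums by polynomial approximation.

We also use the mechanism that produces stable laws in the random energy model \cite{BBM}. Finally, we use the Salem--Zygmund argument for sparse frequencies \cite{SZ}, applied to random translates in the spirit of Bourgain \cite{Bo}.

\section{Formulation of results}

\subsection{The smooth counting functions}
Write the eigenvalues of the modular domain as $1/4+r_j^2$. Let $f$ be real and even, with $\widehat f$ smooth and supported in $[-1,1]$. As in \cite{R}, put
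$$
\Nf(\tau)=\sum_j f(L(r_j-\tau))+f(L(-r_j-\tau)),
$$
and let $\Nbar(\tau)\sim\widehat f(0)\tau/6L$ be the smooth term of the trace formula defined in \cite[\S2.1]{R}. We take $\tau$ uniformly in $[T,2T]$, and write $\Prob_T$ and $\E_T$ for probability and expectation. For $\limsup\pi L/\log T<1$, Rudnick's variance is
$$
\sigma_L^2=\frac{2\kappa}{\pi L}\int_0^1\widehat f(u)^2e^{\pi Lu}\,du,\qquad \kappa=1.328\dots
$$

This integral is governed by the edge of the support. We assume throughout that, for some $\gamma>0$ and all $u<1$ close to $1$,
\begin{equation}\label{edge}
\widehat f(u)=e^{-g(u)},\qquad 0<g^{(j)}(u)\asymp(1-u)^{-\gamma-j}\quad(j=1,2,3).
\end{equation}
The standard bump $\widehat f(u)=\exp(1-1/(1-u^2))$ has $\gamma=1$.

\subsection{The results}
Fix $\epsilon>0$ and let
$$
\mathcal R_T=\{L:\ (\tfrac12+\epsilon)\log T\le\pi L\le(1-\epsilon)\log T\}.
$$

\begin{thm}\label{main}
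There are numbers $b_L>0$, depending only on $f$ and $L$, such that
$$
b_L=\sigma_L\,L^{-\gamma/(12\gamma+12)}(\log L)^{O(1)}
$$
and the following statements hold.

i) For every $K\ge1$,
$$
\limsup_{T\to\infty}\ \sup_{L\in\mathcal R_T}\Prob_T\big(|\Nf-\Nbar|>Kb_L\big)\ll K^{-4/3}.
$$

ii) There are sets $\mathcal E_T$ of measure $o(\log T)$ such that, for any choice of $L=L(T)\in\mathcal R_T\setminus\mathcal E_T$ and all $\xi\in\R$,
$$
\lim_{T\to\infty}\frac1T\int_T^{2T}\exp\Big(i\xi\,\frac{\Nf(\tau)-\Nbar(\tau)}{b_L}\Big)d\tau=e^{-|\xi|^{4/3}}.
$$
\end{thm}

For the standard bump, $b_L=\sigma_LL^{-1/24+o(1)}$. The law in (ii) does not depend on $f$ and has infinite variance. In particular, no deterministic normalization gives a Gaussian limit for these $L$, although they lie in the universal regime.

A normalization depending on $\tau$ does give one. Cut the axis of $y=\pi L$ into consecutive \emph{blocks} $[y_0,\,y_0+y_0/(\log y_0)^4)$. Let $\mathcal W$ be the set of $L'$ in the same block as $L$, and define the local variance
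$$
\sigma_L(\tau)^2=\frac{\sigma_L^2}{|\mathcal W|}\int_{\mathcal W}\Big(\frac{N_{f,L'}(\tau)-\overline{N_{f,L'}}(\tau)}{\sigma_{L'}}\Big)^2dL'.
$$

\begin{thm}\label{clt}
For $L=L(T)\in\mathcal R_T\setminus\mathcal E_T$, the limiting distribution of $(\Nf-\Nbar)/\sigma_L(\tau)$ is a standard Gaussian. This variable is asymptotically independent of $\sigma_L(\tau)^2/2b_L^2$, whose limiting law has Laplace transform $\exp(-\lambda^{2/3})$.
\end{thm}

Both theorems are unconditional, but they fall short of a complete description. We expect that $\mathcal E_T$ can be taken empty, and we do not prove this. We also prove nothing when $\pi L/\log T$ tends to a constant in $(0,1/2]$. In that range the lengths of the geodesics cannot be replaced by $2\log n$.

The index has an arithmetic origin. We expand the multiplicities in Dirichlet characters. There are about $q$ characters of conductor $q$, with coefficients of size about $q^{-3/2}$, so the $s$-th powers of the coefficients are summable exactly when $s>4/3$. Each character is multiplied by a log-normal Euler product, and the few largest terms dominate the sum.

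\medskip
\noindent{\bf Plan of the paper:}
Sections~\ref{sec:amp} and \ref{sec:exp} express the count as a sum over characters. Section~\ref{sec:avg} compares averages over $\tau$ with two random models. The small primes, which produce the stable law, are treated in section~\ref{sec:small}, and the intermediate primes in section~\ref{sec:mid}. We find the conditional variance in section~\ref{sec:var} and obtain Gaussian moments, by varying $L$, in section~\ref{sec:mom}. The theorems are proved in section~\ref{sec:conc}.

\section{The amplitude $\beta(n)$}\label{sec:amp}

\subsection{Local factors}
For $n>2$ write $n^2-4=dl^2$ with $d$ a fundamental discriminant. The amplitude of the classes of trace $n$ is \cite[\S3.2]{R}
$$
\beta(n)=\sum_{u\mid l}u^{-1}L(1,\chi_{d(l/u)^2})\ll(\log n)^2.
$$
Peter \cite{P} showed that $\sum_{n\le N}\beta(n)^2\sim\kappa N$. Factoring the sum over $u$ gives
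\begin{equation}\label{factor}
\begin{gathered}
\beta(n)=L(1,\chi_d)\prod_p\Big(1-\frac{\chi_d(p)}p\Big)\beta_p(n),\\
\beta_p(n)=\sum_{0\le i<r}p^{-i}+p^{-r}\Big(1-\frac{\chi_d(p)}p\Big)^{-1}\qquad(p^r\,\|\,l).
\end{gathered}
\end{equation}

The function $\beta_p$ extends continuously to $\Z_p$, and $0<\beta_p\le(1-1/p)^{-1}$. Let $\beta_p^{(j)}$ be its average over classes modulo $p^j$. For odd $p$, the value $\beta_p(n)$ is determined by $n\bmod p^j$ unless $p^j\mid n^2-4$, and in that case it equals $(1-1/p)^{-1}+O(p^{-(j+1)/2})$. The same holds for $p=2$ with the condition $2^{j-3}\mid n^2-4$. Hence, for $j\ge1$,
\begin{equation}\label{holder}
\|\beta_p-\beta_p^{(j)}\|_\infty\ll p^{-(j+1)/2},\qquad\|\beta_p-\beta_p^{(j)}\|_2^2\ll p^{-2j-1}.
\end{equation}

Summing geometric series gives the following values. For odd $p$, $\beta_p^{(1)}(n)$ equals $(1-\Leg{n^2-4}p/p)^{-1}$ if $p\nmid n^2-4$, and $(1-p^{-2})^{-1}$ otherwise. Also $\beta_p$ is constant on $p\Z_p$. The function $\beta_2$ equals $2/3$ on $\Z_2^\times$, equals $1$ on $4\Z_2$, and has mean $5/3$ on $2\Z_2^\times$. Every $\beta_p$ has mean $1$.

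\subsection{Expansion in characters}
For a character $\psi$ of $\Z_p^\times$, let $\beta_{p,\psi}(n)$ be the mean of $\beta_p(un)\psi(u)$ over $u\in\Z_p^\times$. Put $\mu_p=\beta_{p,1}(1)=1+O(p^{-2})$ and $c(1)=1$. For $\psi\ne1$ put
$$
c(\psi)=|\beta_{p,\psi}(1)|/\mu_p\quad(p\text{ odd}),\qquad c(\psi)=2^{-1/2}|\beta_{2,\psi}(2)|/\mu_2\quad(p=2).
$$
For a primitive character $\chi=\prod\chi_p$ of conductor $q\le z$, put $c_\chi=\prod c(\chi_p)$ and $\beta_\chi=\prod_{p\le z}\beta_{p,\chi_p}$. The values above give $\|\beta_\chi\|_2\ll c_\chi$ and
\begin{equation}\label{dirichlet}
\sum_n\frac{\beta_\chi(n)}{n^s}=\mu\eta_\chi c_\chi(q,2)^{1/2-s}L(s,\bar\chi)\prod_{p\le z,\ p\nmid q}E_p(\bar\chi(p)p^{-s}).
\end{equation}
Here $\mu=\prod_{p\le z}\mu_p\asymp1$, $|\eta_\chi|=1$, and
$$
E_2(w)=(1-w/2)(1+2w),\qquad E_p(w)=1+\frac{\Leg{-1}p\,w}{p-1-\Leg{-1}p}\quad(p\text{ odd}).
$$

\begin{lem}\label{coeff}
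i) We have $c_\chi\ll q^{-1/2}$, and $\sum_{\psi\ne1}c(\psi)^s\ll p^{1-3s/2}+p^{-5/4}$ for $1.3\le s\le2$. Hence $\sum_\chi c_\chi^s\ll(s-4/3)^{-O(1)}$ for $4/3<s\le2$.

ii) For large $p$, there are $\gg p$ characters modulo $p$ with $c(\psi)\asymp p^{-3/2}$. If $a\in\Z_p^\times$ and $a^2\not\equiv1\bmod p$, then $\sum_\psi c(\psi)^{4/3}(1-\Re\psi(a))\gg1/p$.
\end{lem}

\begin{proof}
By \eqref{holder} and Parseval, the characters of conductor $p^j$, $j\ge2$, satisfy $\sum c(\psi)^2\ll p^{1-2j}$. For conductor $p$ we use
$$
\beta_p^{(1)}(n)=1+\frac1p\Leg{n^2-4}p+O(p^{-2}),
$$
and Weil's bound gives $c(\psi)\ll p^{-3/2}$. H\"older's inequality now gives (i).

Apply Parseval again, together with Weil's bound for the quartic $(n^2-4)(a^2n^2-4)$. Over the characters of conductor $p$, both $\sum c(\psi)^2$ and $\sum c(\psi)^2(1-\Re\psi(a))$ are asymptotic to $p^{-2}$. Comparison with the bound $c(\psi)\ll p^{-3/2}$ gives (ii).
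\end{proof}

We need the following case of \cite[Proposition 2.2]{GS}. For all but $Q^{1/100}$ primitive characters $\psi$ of conductor at most $Q$, and all $w\le Q/2$,
\begin{equation}\label{GS}
L(1,\psi)=\prod_{p\le w}\Big(1-\frac{\psi(p)}p\Big)^{-1}\big(1+O(w^{-1/800}\log Q)\big).
\end{equation}

Let $y_0$ and $J\le y_0^{1/2}$ be large. Put $z=y_0^{2000}$ and $\cX=\{\chi:c_\chi\ge J^{-3/4}\}$. By Lemma~\ref{coeff}, the conductors in $\cX$ are at most $J^2$, and
\begin{equation}\label{sums}
\begin{gathered}
|\cX|\le J^2,\qquad \sum_{\cX}c_\chi\ll J^{1/3},\\
\sum_{\cX}c_\chi^{4/3}\ll(\log J)^{O(1)},\qquad\sum_{\chi\notin\cX}c_\chi^2\ll J^{-2/5}.
\end{gathered}
\end{equation}

\begin{lem}\label{approx}
If $\log N\asymp y_0$, then $\sum_{2<n\le N}|\beta(n)-\sum_{\cX}\beta_\chi(n)|^2\ll NJ^{-2/5}$.
\end{lem}

\begin{proof}
Let $\beta^z=\prod_{p\le z}\beta_p\ll\log y_0$. Each $d$ arises from $O(y_0)$ integers $n\le N$. So the exceptions to \eqref{GS}, with $Q=N^2$, contribute $O(N^{1/2})$. For the other $n$, \eqref{factor} gives $\beta=\beta^z(1+O(1/y_0))$.

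Expanding each $\beta_p$ in the differences $\beta_p^{(j)}-\beta_p^{(j-1)}$ gives $\beta^z=\sum_k\gamma_k$, where $\gamma_k$ is a combination of the $e(an/k)$ with $(a,k)=1$. By \eqref{holder}, with $\delta=1/8000$,
$$
\sum_kk^\delta\|\gamma_k\|_\infty\le\prod_{p\le z}(1+O(p^{2\delta-1}))\le\exp(O(y_0^{1/2})).
$$
So the terms $k>N^{1/2}$ total $O(N^{-\delta/3})$ uniformly.

Removing the components $\chi\in\cX$ preserves the span of the $e(an/k)$, $(a,k)=1$, for each $k$. It multiplies supremum norms by at most $1+|\cX|$. The dual large sieve therefore bounds the mean square of what remains of the terms $k\le N^{1/2}$ by $O(\sum_{\chi\notin\cX}\|\beta_\chi\|_2^2)$. Now use \eqref{sums}.
\end{proof}

\section{An expansion for $\Nf$}\label{sec:exp}

\subsection{The weight}
Put $y=\pi L$ and $w_y(u)=e^{u/2}\widehat f(u/y)$. Define $x_y$ by $g'(x_y/y)=y/2$, and put $J_y=y\,g''(x_y/y)^{-1/2}$. From \eqref{edge},
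$$
x_y\sim y,\qquad \frac{dx_y}{dy}\to1,\qquad J_y\asymp y^{\gamma/(2\gamma+2)},\qquad\frac{d\log J_y}{dy}\ll\frac1y,
$$
and $w_y(x_y)=e^{y/2-o(y)}$. Taylor's formula gives
\begin{equation}\label{laplace}
w_y(x_y+J_yu)=w_y(x_y)\exp\big(-u^2/2+O(|u|^3/J_y)\big)\qquad(|u|\le\log y).
\end{equation}
Since $\log w_y$ is concave near the edge, the remaining range contributes less than any power of $1/y$, in proportion, to the mean squares below. So $\sigma_y^*=2w_y(x_y)J_y^{1/2}/y$ is asymptotic to a constant multiple of $\sigma_L$.

\subsection{Parameters}
Fix a block $[y_0,y_0+H)$, $H=y_0/(\log y_0)^4$, that meets $\pi\mathcal R_T$. All estimates are uniform in the block. Put
$$
\begin{gathered}
J=J_{y_0},\qquad m=\lfloor\log(y_0/J)-(\log y_0)^{1/10}\rfloor,\\
P=\exp(Je^m),\qquad\pi_P=\prod_{p\le P}(1-1/p).
\end{gathered}
$$
Then $m\asymp\log J\asymp\log y_0$. A quantity is \emph{negligible} if it is $O(m^{-A})$ for every $A$. For example, $(\log P)/H$ is negligible. An integer is \emph{smooth} if all its prime factors are at most $P$, and \emph{rough} if they all exceed $P$.

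As $y$ runs over the block, $x=x(y)=(\log T-x_y)/J$ runs over an interval of length $\sim H/J$. Let $\cJ$ be the concentric interval of length $2H/J$. Let $0\le\Omega\le1$ be a rescaled fixed bump which equals $1$ within $3H/J$ of $\cJ$ and vanishes at distance more than $4H/J$ from it.

Put $t=2\tau$ and $X(n)=n^{it}$, and define
\begin{align*}
R_\chi(h)&=(\pi_PJ)^{-1/2}\sum_{r\text{ rough}}\chi(r)X(r)r^{-1/2+ih/J}\,\Omega\Big(\frac{\log r}J\Big),\\
F_\chi(h)&=e^{-m/2}\eta'_\chi c_\chi E_\chi\sum_{\substack{d\le e^H\\ d\text{ smooth}}}\chi(d)X(d)d^{-1/2+ih/J}.
\end{align*}
Here $|\eta_\chi'|=1$, and $E_\chi$ is $\overline{X(q(q,2))}$ times the product
$$
\prod_{p\le z,\ p\nmid q}E_p(\overline{\chi(p)X(p)}p^{-1/2}),
$$
expanded and truncated at $e^H$. Since $L$ is in or close to $\mathcal R_T$, the sum $R_\chi$ has length at most $T^{1/2-\epsilon/2}$.

\begin{prop}\label{expansion}
Let $G_\vartheta(h)=(2\pi\vartheta)^{-1/2}e^{-h^2/2\vartheta^2}$, $\vartheta=J/J_y=1+O(m^{-4})$, and
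$$
D_y=\sum_{\chi\in\cX}\int_{-m}^mG_\vartheta(h)F_\chi(h)R_\chi(h)e^{-ihx}\,dh.
$$
For suitable $\eta'_\chi$ and $\Theta=-t\log(t/2\pi e)$ we have, up to an error of root mean square $O(J^{-1/5})$,
$$
(\Nf-\Nbar)/\sigma_y^*=\mu(\pi_Pe^m)^{1/2}\Re(e^{i\Theta}D_y).
$$
\end{prop}

\begin{proof}
Let $\mathcal N(n)=(n+\sqrt{n^2-4})^2/4$. The trace formula gives \cite[\S5]{R}
$$
\Nf-\Nbar=\frac2y\sum_{n>2}\beta(n)\widehat f\Big(\frac{\log\mathcal N(n)}{2y}\Big)\cos(\tau\log\mathcal N(n))+O(1).
$$
We bound errors by the inequality $\E_T|\sum a_ne^{i\tau\lambda_n}|^2\ll\sum|a_n|^2(1+n/T)$ of \cite{MV}. It holds for $\lambda_n=2\log n$ and for $\lambda_n=\log\mathcal N(n)$.

We may restrict to $|\log n-x_y|\le J_y\log y$. There $n\ge T^{1/2+\epsilon/2}$, so $\tau(\log\mathcal N(n)-2\log n)\ll T^{-\epsilon}$. Expanding the exponential of this quantity in a power series, we may replace $\log\mathcal N(n)$ by $2\log n$. By \eqref{laplace}, Peter's bound and Lemma~\ref{approx}, the normalized count is then
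$$
\Re\sum_{\chi\in\cX}J_y^{-1/2}\sum_n\beta_\chi(n)n^{-1/2-it}e^{-(\log n-x_y)^2/2J_y^2}+O(J^{-1/5}).
$$

Put
$$
\mathcal Z(\chi,t,u)=J_y^{-1/2}\sum_n\chi(n)n^{-1/2+it}e^{-(\log n-u)^2/2J_y^2}.
$$
For $u\le(1-\epsilon/2)\log T$, the derivative $\partial_u\mathcal Z$ has root mean square $O(1/J)$. The factors following $\mu\eta_\chi c_\chi$ in \eqref{dirichlet}, other than $L(s,\bar\chi)$, form a series $\sum e_dd^{-s}$ with $\sum|e_d|d^{-1/2}\log2d\ll1$. So the term of $\chi$ is
$$
\mu\eta_\chi c_\chi\Big(\sum e_dd^{-1/2-it}\Big)\mathcal Z(\bar\chi,-t,x_y)+O(c_\chi/J).
$$
Mellin inversion, the functional equation and Stirling's formula give
$$
\mathcal Z(\bar\chi,-t,x_y)=\eta''_\chi q^{-it}e^{i\Theta}\mathcal Z\big(\chi,t,\log(qt/2\pi)-x_y\big)+O(T^{-1/2}),
$$
with $|\eta''_\chi|=1$. Replacing $\log(qt/2\pi)$ by $\log T$ costs $O((\log J)/J)$, by integrating $\partial_u\mathcal Z$. By \eqref{sums} these errors are admissible.

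Finally, write $n=dr$ with $d$ smooth and $r$ rough. The terms with $d>e^H$ or $|\log n-Jx|>H$ have mean square $O(e^{-m^2})$, by Rankin's trick and Gaussian decay. So we may insert the cutoffs $d\le e^H$ and $\Omega$. Now write the Gaussian as a Fourier integral. The range $|h|>m$ contributes $O(e^{-m^2/3})$.
\end{proof}

\section{The averaging procedure}\label{sec:avg}

\subsection{Coordinates}
Let $P_0=\exp(J/m^{10})$. The primes of \emph{level} $0$ are those in $(P_0,e^J]$. For $1\le u\le m$, the primes of level $u$ are those with $e^{u-1}<(\log p)/J\le e^u$. Put
$$
\Delta_{\chi,u}(h)=\sum_{p\text{ of level }u}\chi(p)X(p)p^{-1/2+ih/J}.
$$
Let $\delta_u$ be the largest power of $2$ not exceeding $e^{-u}m^{-20}$. Cut $[-m,m)$ into \emph{intervals of level $u$}, of length $\delta_u$. Let $h_u$ be the left endpoint of the one containing $h$.

Put $\omega_p=\chi(p)X(p)p^{-1/2}$, and $E_p=1$ for $p>z$. Before truncation, the primes $p\le P_0$ contribute to $e^{m/2}F_\chi(0)$ the factor
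\begin{equation}\label{smallfactor}
\eta'_\chi c_\chi\overline{X(q(q,2))}\prod_{p\le P_0,\ p\nmid q}\frac{E_p(\bar\omega_p)}{1-\omega_p}.
\end{equation}
We have $E_2(\bar\omega_2)=2\bar\omega_2(1-\bar\omega_2/2)(1+\omega_2)$. So \eqref{smallfactor} is $c_\chi e^{\Delta_\chi^*}$ times a monomial of modulus one, where $\Delta^*_\chi$ is a sum of convergent power series in the $\omega_p,\bar\omega_p$. We truncate these series at $p^j\le P$, which changes $\Delta^*_\chi$ by a harmless $O(P^{-1/3})$.

The \emph{coordinates} are the real and imaginary parts of the $\Delta^*_\chi$ and the $\Delta_{\chi,u}(h_u)$. To each coordinate we add an independent noise, which will allow us to use arbitrary measurable functions of them. The noise has density proportional to $(\sin(m^{21}w)/w)^{2m^4}$, conditioned on $|w|\le m^{-20}$. From now on $\E_T$ includes the average over the noise.

Write $\tD_{\chi,u}(h)$ for the noisy version of $\Delta_{\chi,u}(h_u)$, and $A_\chi$ for \eqref{smallfactor} with the noisy version of $\Delta_\chi^*$. With $G=G_1$, put
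$$
M_\chi(h)=G(h_0)\exp\Big(\sum_{u=0}^m\tD_{\chi,u}(h)-\frac m2\Big).
$$

\subsection{Two models}
In the \emph{Steinhaus model} $\E_S$, the function $X$ is completely multiplicative, with the $X(p)$ independent and uniform on the unit circle. In the \emph{Gaussian model} $\E_G$ we further replace the $\Delta_{\chi,u}$ by independent centred circular Gaussian fields with
$$
\E_G\,\Delta_{\chi,u}(h)\overline{\Delta_{\chi,u}(h')}=\int e^{i(h-h')\lambda}\frac{d\lambda}\lambda.
$$
The integral is over $[e^{u-1},e^u]$, or over $[m^{-10},1]$ if $u=0$.

\begin{lem}\label{transfer}
Let $\Phi$ be a measurable function of at most $N=\exp(m^{1/15})$ noisy coordinates, with $|\Phi|\le e^{O(m)}$. Let $\Pi$ be a product of boundedly many of the $F_\chi(h)$, the monomials in the $A_\chi$, and their conjugates. Let $\mathcal R$ be a product of at most two $R_\chi(h)$ and at most two $\overline{R_\chi(h)}$. Then
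$$
\E_T[\Phi\Pi\mathcal R]=\E_S[\Phi\Pi]\,\E_S\mathcal R+O(e^{-m^2}),\qquad\E_S\Phi=\E_G\Phi+O(e^{-m^2}).
$$
\end{lem}

\begin{proof}
Write $\mathcal R=\mathcal A\bar{\mathcal B}$, where $\mathcal A,\mathcal B$ have length at most $T^{1-\epsilon}$. By \cite{MV},
\begin{equation}\label{mv}
(\E_T-\E_S)\big[X(a)\overline{X(b)}\mathcal A\bar{\mathcal B}\big]\ll T^{-\epsilon/2}\qquad(a,b\le T^{o(1)}).
\end{equation}
Every fixed Steinhaus moment of $\Pi,\mathcal A,\mathcal B$ is $e^{O(m)}$, by the usual bounds for divisor sums.

Removing the conditioning from the noise changes the law of each coordinate by at most $e^{-m^4}$ in total variation. Averaging $\Phi$ over the unconditioned noise gives a bounded function $\Phi_1$ of the vector $w$ of exact coordinates. It has exponential type $2m^{25}$ in each variable. Let $n_0\asymp N^3$ be even. By Bernstein's inequality, $\Phi_1$ differs from its Taylor polynomial of degree $n_0-1$ by at most
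$$
e^{O(m)}(2m^{25}N^{1/2}\|w\|_2)^{n_0}/n_0!.
$$
This bound is itself a polynomial in $w$.

Since $P^{n_0}=T^{o(1)}$ and $e^H=T^{o(1)}$, we can apply \eqref{mv} term by term to the Taylor polynomial. Using $|\Pi\mathcal R|\le|\Pi\mathcal A|^2+|\mathcal B|^2$, we can also apply it to the remainder. Hoeffding's inequality gives $\E_S\|w\|_2^{2n_0}\le O(Nm^2n_0)^{n_0}$, so the remainder contributes $O(2^{-n_0})$. In the Steinhaus model $\mathcal R$ is independent of $\Phi\Pi$. This proves the first formula.

For the second, fix $X(p)$ for $p\le P_0$, and replace the $X(p)$ with $P_0<p\le P$ one at a time by complex Gaussians. The derivatives of $\Phi_1$ of order at most three are $e^{O(m)}$, so this costs $e^{O(m)}P_0^{-1/2}$. By the Siegel--Walfisz theorem, the covariances are now those of the Gaussian model up to $O(\exp(-c\sqrt{\log P_0}))$. Interpolating between the two Gaussian laws completes the proof.
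\end{proof}

We apply the lemma term by term to sums and integrals with $e^{O(m)}$ terms.

\subsection{The rough numbers}

\begin{lem}\label{rough}
In the Steinhaus model, with all arguments in $[-m,m]$:

i) $\E R_\chi(h)\overline{R_{\chi'}(h')}=\one_{\chi=\chi'}\int\Omega(\lambda)^2e^{i(h-h')\lambda}d\lambda+O(e^{-m^2})$.

ii) $\E|\int vR_\chi\,dh|^4\le e^{O(m^{1/10})}\|v\|_2^4$ for all $v\in L^2[-m,m]$.

iii) If $|h^1-h^4|,\,|h^3-h^2|\ge e^{-m/4}/2$, then the covariance of $R_\chi(h^1)\overline{R_\chi(h^2)}$ and $R_\chi(h^3)\overline{R_\chi(h^4)}$ is $O(e^{5m/4+O(m^{1/10})})$.
\end{lem}

\begin{proof}
Part (i) follows by partial summation from the fundamental lemma of the sieve, in progressions modulo $qq'\le J^4$. Here $\log r/\log P\gg\exp((\log y_0)^{1/10})$.

For (ii), Cauchy--Schwarz gives $\E|\sum a_rX(r)|^4\le(\sum d(r)|a_r|^2)^2$, where $d(r)$ is the divisor function. By Shiu's bound \cite{Sh}, the sum of $d(r)/r$ over rough $r\in(e^j,e^{j+1}]$ is $\ll j/(\log P)^2\le\pi_Pe^{O(m^{1/10})}$. Let $\tilde v(\lambda)=\int v(h)e^{ih\lambda}dh$. Then
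$$
\frac1J\sum_j\ \sup_{j\le J\lambda\le j+1}|\tilde v(\lambda)|^2\ll\|\tilde v\|_2^2+J^{-2}\|\tilde v'\|_2^2\ll\|v\|_2^2,
$$
and (ii) follows.

For (iii), Fourier inversion writes $R_\chi(h)$ as $(\pi_PJ)^{-1/2}\asymp e^{m/2}$ times an integral of the Euler product over $P<p\le T$, taken at $h+\xi$. The integral is against a measure of bounded mass, of which only $O(e^{-10m})$ lies in $|\xi|>e^{-m/4}/8$.

Put $K(h)=\sum_{P<p\le T}p^{-1+ih/J}$. The expectation of the product of the four Euler products is
$$
\exp(K_{12}+K_{34}+K_{14}+K_{32}+O(1/P)),
$$
where $K_{ab}$ is $K$ at the difference of the corresponding arguments. Always $K\ll m^{1/10}$. For $|h|\le3m$ the prime number theorem gives $K(h)\ll e^{-m}/|h|+e^{-m^2}$. So $K_{14},K_{32}\ll e^{-3m/4}$ in the main range, which proves (iii).
\end{proof}

Let each $v_\chi(h)$ be a sum of boundedly many terms $\Phi\Pi$, with each $\Phi$ depending on at most $N/2$ coordinates. Lemma~\ref{transfer}, Lemma~\ref{rough}(i) and Plancherel's theorem give, for every $x$,
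\begin{equation}\label{L2}
\E_T\Big|\sum_{\chi}\int v_\chi R_\chi e^{-ihx}dh\Big|^2\le2\pi\sum_\chi\int\E_S|v_\chi|^2dh+O(e^{-m^2/2}).
\end{equation}

\section{The small primes}\label{sec:small}

In this section the $X(p)$ are Steinhaus variables, and $\alpha=4/3$.

\begin{prop}\label{rem}
There is $b_0=J^{1/3}m^{O(1)}$ with the following property. Let $U_\chi$ be independent copies of a variable $U\ge0$, independent of the $A_\chi$, with $\E U\le m^{O(1)}$ and $\E U^{2/3}\ge m^{-O(1)}$. Put $b[U]=b_0(\E U^{2/3})^{3/4}$. For $\theta=m^{O(1)}$ put
$$
g_\chi=1-\exp\big(-|A_\chi|^2U_\chi/\theta b[U]^2\big).
$$
Then, for fixed $r\ge1$,
$$
\sum_{\chi_1,\dots,\chi_r\in\cX\text{ distinct}}\E\,g_{\chi_1}\cdots g_{\chi_r}=(1+o(1))\,\theta^{-2r/3}.
$$
\end{prop}

Since $\min(1,w)\ll1-e^{-w}$, it follows that
\begin{equation}\label{tails}
\begin{gathered}
\E\,\#\{\chi:|A_\chi|^2U_\chi>\theta b[U]^2\}\ll\theta^{-2/3},\\
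\sum_\chi\E\,|A_\chi|^2U_\chi\one(|A_\chi|^2U_\chi\le\theta b[U]^2)\ll\theta^{1/3}b[U]^2.
\end{gathered}
\end{equation}
For $\theta\le1$, the $r$-th moment of the first count is $O(\theta^{-2r/3})$.

\subsection{The choice of $b_0$}
Let $P_1=\exp((\log m)^2)$. Apart from noise, $\log|A_\chi|=\log c_\chi+\xi_\chi+\zeta_\chi$, where $\xi_\chi$ comes from the primes $p\le P_1$ and $\zeta_\chi$ from $P_1<p\le P_0$. The term of a prime $p\nmid q$ is $\Re(\omega_p+\omega_p^2/2)+O(p^{-3/2})$, and its mean is nonnegative. Hence $\E e^{\alpha\xi_\chi}\ge1$, and $\E e^{s|\xi_\chi|}\le(\log m)^{O(1)}$ for fixed $s$.

Let $\varphi$ be the centred normal density of variance
$$
\varsigma^2=\frac12\sum_{P_1<p\le P_0}\frac1p=\frac12\log J+O(\log m).
$$
Treating $|w|\le m^{0.6}$ and $|w|>m^{0.6}$ separately, we see that
\begin{equation}\label{flat}
\varphi(w+w')=(1+o(1))\varphi(w)+\text{negligible}\qquad(w'\ll m^{0.3}).
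\end{equation}
Define
$$
\Lambda=\sum_{\chi\in\cX}c_\chi^\alpha\,\varphi(\log c_\chi+\alpha\varsigma^2/2)\,e^{\alpha\xi_\chi},\qquad b_0^\alpha=\tfrac34\Gamma(\tfrac13)\,e^{\alpha^2\varsigma^2/2}\,\E\Lambda.
$$
By \eqref{sums}, $\E\Lambda\le m^{O(1)}$. Lemma~\ref{coeff}(ii), applied to prime conductors $p\asymp e^{\alpha\varsigma^2/3}$, gives $\E\Lambda\gg m^{-2}$. Thus $\log b_0=\alpha\varsigma^2/2+O(\log m)$, that is, $b_0=J^{1/3}m^{O(1)}$.

\begin{lem}\label{intensity}
$\Lambda/\E\Lambda\to1$ in $L^r$ for every fixed $r$.
\end{lem}

\begin{proof}
Let $\mathcal P$ be the set of primes in $(P_1^3,\exp(m^{1/4})]$. Write $\chi=\chi'\chi''$, where $\chi''$ collects the components at $\mathcal P$. Then $c_{\chi''}\le1$. Lemma~\ref{coeff}(i) gives $\sum c_{\chi''}^{s}\le m^{O(1)}$ for $s=\alpha-m^{-1/4}$, so the $\chi''$ with $c_{\chi''}<\exp(-m^{0.3})$ contribute negligibly.

For the other $\chi''$ we use \eqref{flat}. The factor $\varphi$ is negligible when $c_\chi\le J^{-1/2}$, so the boundary of $\cX$ does not matter. Up to an error that is negligible in $L^r$, we get
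$$
\Lambda=(1+o(1))\sum_{\chi''}c_{\chi''}^\alpha\Lambda'(\chi''X),
$$
where $\Lambda'(X)$ is the part of $\Lambda$ with $\chi''=1$. By Minkowski's inequality, $\|\Lambda'\|_r\le(\log m)^{O(1)}\E\Lambda'$.

Regard $\Lambda'$ as a function on the torus of the $X(p)$, $p\le P_1$. Its Fourier modes are the $X(a)$, with $a$ a positive rational. The weighted average over $\chi''$ multiplies the mode $X(a)$ by
$$
\prod_{p\in\mathcal P}\frac{\sum_\psi c(\psi)^\alpha\psi(a)}{\sum_\psi c(\psi)^\alpha}.
$$
Each factor lies in $(0,1]$. By Lemma~\ref{coeff}(ii), it is at most $1-c/p$ if $a^2\not\equiv1\bmod p$.

If $a\ne1$ has all its exponents in $[-P_1,P_1]$, then the numerator of $a^2-1$ has $O(P_1^2)$ prime factors. So the multiplier is $O(m^{-c'})$ for some $c'>0$. Each partial derivative of $\Lambda'$ is $O(\Lambda')$ pointwise, so the modes with a larger exponent have total norm $O(P_1^{-1/2}\|\Lambda'\|_2)$. Hence the weighted average differs from $\E\Lambda'$ by $O(m^{-c'/2}\E\Lambda')$ in $L^2$. Interpolating with the bound in $L^{2r}$ finishes the proof.
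\end{proof}

\subsection{Proof of Proposition~\ref{rem}}
Absorbing the noise and constants into $U$, we may take $g_\chi=1-\exp(-c_\chi^2e^{2\xi_\chi+2\zeta_\chi}U_\chi/b_0^2)$. We must then obtain the main term $(\E U^{2/3})^r$. Expanding the Euler factors gives, for complex $s_i\ll m$,
\begin{equation}\label{mgf}
\E e^{\sum s_i\zeta_{\chi_i}}=\exp\Big(\frac{\varsigma^2}2\sum_is_i^2+\frac12\sum_{i<j}s_is_j\Re\sum_{P_1<p\le P_0}\frac{\chi_i\bar\chi_j(p)}p+\text{negligible}\Big).
\end{equation}
For $\chi_i\ne\chi_j$, the real part of the inner sum is at most $O(\log m)$, because $L(s,\chi_i\bar\chi_j)\ll\log J$ for $s>1$. So for distinct characters and fixed $s_i\in(0,2]$, the bound $1-e^{-w}\le w^{s_i/2}$ gives
\begin{equation}\label{crude}
\E\prod_ig_{\chi_i}\le m^{O(1)}\prod_ic_{\chi_i}^{s_i}J^{s_i^2/4-s_i/3}.
\end{equation}

For $s_i=\alpha$ the $i$-th factor is $c_{\chi_i}^\alpha$. If $c_{\chi_i}>J^{-1/4}$, the choice $s_i=\alpha-1/10$ makes it at most $c_{\chi_i}^\alpha J^{-1/200}$. By \eqref{sums}, we may discard the tuples containing such a character. Each remaining character has $c_\chi^\alpha\le J^{-1/3}$. So we may also discard the tuples in which some $\chi_i\bar\chi_j$ is induced by one of the $J^{1/25}$ exceptions to \eqref{GS}, with $Q=J^4$.

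For the remaining tuples the cross terms in \eqref{mgf} are negligible, by \eqref{GS} and the Siegel--Walfisz theorem. Now use
$$
1-e^{-w}=-\frac1{2\pi i}\int_{(2/3)}\Gamma(-s)w^s\,ds.
$$
The gamma function decays exponentially. So we may replace the $\zeta_{\chi_i}$ by independent normal variables of variance $\varsigma^2$, at a negligible total cost.

After this replacement \eqref{crude} holds for all tuples, if each entry has its own copy of $U$. We may therefore restore the discarded tuples and add those with repetitions. The sum becomes $\E(\sum_\chi\bar g_\chi)^r$, where $\bar g_\chi$ is the mean of the modified $g_\chi$ given $\xi_\chi$.

Put $k(u)=(1-\exp(-e^{2u}))e^{-\alpha u}$, whose integral is $\frac34\Gamma(\frac13)$. Completing the square gives
\begin{multline*}
\bar g_\chi=b_0^{-\alpha}e^{\alpha^2\varsigma^2/2}c_\chi^\alpha e^{\alpha\xi_\chi}\\
\times\E_U\Big[U^{2/3}\!\int k(u)\,\varphi\big(\log c_\chi+\xi_\chi+\tfrac12\log U-\log b_0+\alpha\varsigma^2-u\big)du\Big].
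\end{multline*}
The regions where $|u|$, $|\log U|$ or $|\xi_\chi|$ exceeds $m^{0.3}$ contribute negligibly in $L^r$. Elsewhere \eqref{flat} applies. Hence $\sum\bar g_\chi=(1+o(1))\,\E U^{2/3}\cdot\Lambda/\E\Lambda$ up to a negligible error, and Lemma~\ref{intensity} completes the proof.\qed

\section{The intermediate primes}\label{sec:mid}

In this section we work in the Gaussian model with one character, which we omit from the notation. Put
$$
W_u(h)=u-\Re\sum_{1\le i\le u}\tD_i(h),\qquad\rho_u=e^{u-2W_u},\qquad\nu(h)=G(h_0)^2e^{2\Re\tD_0(h)}.
$$
Thus $|M|^2=\nu\rho_m$. Let
$$
\begin{gathered}
B=(\log m)^2,\qquad\ell=\lfloor m^{1/20}\rfloor,\qquad k=\lfloor3m/4\rfloor,\\
k_1=k+\lfloor m^{0.6}\rfloor,\qquad k_2=k+2\lfloor m^{0.6}\rfloor.
\end{gathered}
$$
A \emph{cell} is an interval of level $k_1$. We call $h$ \emph{good} if
\begin{enumerate}
\item[(C1)] $W_u(h)\ge-B$ for all $u\le m$;
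\item[(C2)] $W_u(h)\ge u^{1/8}$ for $\ell/2\le u\le m$;
\item[(C3)] $W_k(h)\le m^{0.51}$, and $|W_u(h)-W_k(h)|\le m^{0.31}$ for $k\le u\le k_2$;
\item[(C4)] $W_u(h)\le W_k(h)-m^{0.35}$ for some $u\in(k_2,m]$;
\item[(C5)] $h_m$ is at least $2\delta_{k_1}/m$ from the endpoints of its cell.
\end{enumerate}
The first two conditions spread the mass of $|M|^2$ over many cells. The last three make those cells sparse. Define
$$
M^*=M\one_{\rm good},\qquad U=\int\nu\,dh,\qquad V=2\pi\,\E_G\Big[\int|M^*|^2dh\ \Big|\ \text{levels}\le\ell\Big].
$$
Both $U$ and $V$ are functions of $O(m^{21}e^\ell)$ noisy coordinates, so they make sense in all three models.

\subsection{First moments}

\begin{lem}\label{first}
i) The expected number of intervals, of any level $u$, on which $W_u<-B$ is negligible.

ii) On each interval of level $0$, the mean value of
$$
\E[\rho_m\one(\text{\rm(C1) holds and $h$ is not good})]
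$$
is $O(m^{-1/2-1/200})$.

iii) We have $\E U\asymp m^{10}$, $\E U^{2/3}\asymp m^{40/9}$, $\E V\ll\E U$, and
$$
m^{-1/3}\,\E U^{2/3}\ll\E V^{2/3}\ll\E U^{2/3}.
$$
\end{lem}

\begin{proof}
For (i), use $\one(W_u<-B)\le\rho_ue^{-u-2B}$ and $\E\rho_u\ll1$.

For (ii), change the measure by $\rho_m(h)$. Then $W_u(h)$ is within $1$ of a centred Gaussian random walk $S_u$. For $a,a'\ge0$ we have the standard ballot estimates (see \cite[\S2.2]{AS})
$$
\begin{gathered}
\Prob(\min_{i\le u}S_i\ge-a)\ll\frac{1+a}{u^{1/2}},\\
\Prob(\min_{i\le u}S_i\ge-a,\ S_u\le a')\ll\frac{(1+a)(1+a+a')^2}{u^{3/2}}.
\end{gathered}
$$
So the probability that (C1) holds and (C2) fails is
$$
\ll\sum_{u\ge\ell/2}Bu^{-9/8}(m-u+1)^{-1/2}\ll Bm^{-1/2}\ell^{-1/8}.
$$
Condition (C3) fails with negligible probability. The probability that (C1) and (C3) hold but (C4) fails is $\ll Bm^{-1/2}\cdot m^{0.35-1/2}$. Condition (C5) removes a proportion $O(1/m)$ of each cell. This proves (ii).

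For (iii), the bounds on $\E U$ and $\E V$ are immediate, and the last upper bound is Jensen's inequality given level $0$. Removing the noise and the discretization changes $U$ and $\int|M|^2$ by $O(m^{-5})$ in $L^1$. So we may use the continuous fields.

Kahane's inequality \cite{K} says that $\E(\int e^{Y-\operatorname{Var}Y/2})^{2/3}$ decreases when the covariance of the centred Gaussian field $Y$ increases pointwise. For $|h-h'|\le1$, the field $2\Re\Delta_0$ has covariance $20\log m+O(1)$. Comparing it with a constant field on each unit interval gives $\E U^{2/3}\asymp m^{40/9}$.

On $[0,1]$, the field $2\Re\sum_{u\ge1}\Delta_u$ has covariance $2\min(m,\log|h-h'|^{-1})+O(1)$. So does the stationary field $Y_m$ with covariance $2\int_1^{e^m}k_0((h-h')\lambda)\,d\lambda/\lambda$, where $k_0$ is smooth, positive definite and compactly supported, with $k_0(0)=1$. By \cite{DRSV}, $m^{1/2}\int_0^1e^{Y_m-m}$ converges in probability to an almost surely positive limit. Fatou's lemma and Kahane's inequality give
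$$
\E\Big(\int|M|^2\Big)^{2/3}\gg m^{-1/3}\,\E U^{2/3}.
$$

The event that (C1) fails somewhere contributes negligibly, by (i) and H\"older's inequality. The other points that are not good contribute $o(m^{-1/3}\E U^{2/3})$, by (ii) and Jensen's inequality given level $0$. So the same lower bound holds for $M^*$. By Jensen's inequality it holds for $V$.
\end{proof}

\subsection{Correlations}
Let $j(h,h')$ be the least integer $j\ge0$ with $e^{-j}\le|h-h'|$. At a level $u>j(h,h')$, the variables $\Re\tD_u(h)$ and $\Re\tD_u(h')$ have independent noises and covariance $O(e^{j(h,h')-u})$. Consequently, for a fixed number of points $h^i$,
\begin{equation}\label{decor}
\E\prod_i\frac{\rho_{u_i}(h^i)}{\rho_{j_i}(h^i)}\ll1,
\end{equation}
provided that $\max(j_i,j_{i'})\ge j(h^i,h^{i'})$ for every pair of indices with $j_i<u_i$ and $j_{i'}<u_{i'}$.

Write $\rho_u^*$ for $\rho_u$ restricted to the points satisfying (C1) up to level $u$. Given $h^1,\dots,h^s$, put $j_1=0$ and $j_i=\min(u,\max_{i'<i}j(h^i,h^{i'}))$. Then $\rho^*_u(h^i)\le e^{j_i+2B}\rho_u(h^i)/\rho_{j_i}(h^i)$. Applying \eqref{decor} and integrating the points in reverse order gives
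\begin{equation}\label{moments}
\E\Big(\int\rho_u^*\,dh\Big)^s\le e^{O(B)}.
\end{equation}
If $j=\min(m,j(h,h'))\ge\ell/2$, then using (C2) in place of (C1) gives
\begin{equation}\label{close}
\E|M^*(h)M^*(h')|^2\le m^{O(1)}\exp(j-2j^{1/8}).
\end{equation}

\begin{lem}\label{second}
$\E(2\pi\int|M^*|^2-V)^2$ is negligible.
\end{lem}

\begin{proof}
We bound the covariance of $|M^*(h)|^2$ and $|M^*(h')|^2$ given the levels up to $\ell$. Pairs with $|h-h'|<e^{-\ell/2}$ contribute negligibly, by \eqref{close}.

For the other pairs, the Gaussian increments at $h$ and $h'$ at a level $u>\ell$ have correlation $O(e^{\ell/2-u})$. Weight their joint law by $\rho_m/\rho_\ell$ at both points. The resulting measure is within $O(e^{-\ell/2})$, in total variation, of the product of the two weighted marginals. So the conditional covariance is $O(e^{-\ell/2}\nu(h)\nu(h')\rho^*_\ell(h)\rho_\ell^*(h'))$. Now apply \eqref{moments}.
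\end{proof}

\section{The conditional variance}\label{sec:var}

We return to the average over $\tau$. Put $b_1=b[U]$ and $b=b[V]$, computed in the Gaussian model. By Lemma~\ref{first}(iii),
\begin{equation}\label{scales}
b_1\asymp m^{10/3}b_0,\qquad m^{-1/4}b_1\ll b\ll b_1.
\end{equation}
Call $\chi$ \emph{tame} if $|A_\chi|\le mb_0$ and $|A_\chi|^2U_\chi\le m^{1/200}b_1^2$. Let $\cD^+=\{\chi\in\cX:|A_\chi|>m^{-6}b_0\}$, and let $\cD$ be the set of its tame members. For $\chi\in\cD$ we have $U_\chi\le m^{O(1)}$, so $M^*_\chi$ and $V_\chi$ are $e^{O(m)}$, as Lemma~\ref{transfer} requires.

By \eqref{tails} and Lemma~\ref{transfer}, in each model
\begin{equation}\label{tame}
\begin{gathered}
\E|\cD^+|^r\ll m^{8r},\qquad\E\sum_{\chi\notin\cD^+}|A_\chi|^2\ll m^{-4}b_0^2,\\
\E\sum_{\chi\text{ tame}}|A_\chi|^2U_\chi\ll m^{1/600}b_1^2.
\end{gathered}
\end{equation}
Let $\mathcal G$ be the event that every $\chi\in\cX$ is tame and that (C1) holds for all $\chi\in\cD$ and all $h$. By \eqref{tails}, Lemma~\ref{first}(i) and the union bound, $\Prob_T(\mathcal G)\to1$.

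For $\chi\in\cD$ and a cell $I$, put
$$
Z_{\chi,I}(x)=b^{-1}A_\chi\int_IM^*_\chi(h)R_\chi(h)e^{-ihx}dh,\qquad\cV=b^{-2}\sum_{\chi\in\cD}|A_\chi|^2V_\chi.
$$

\begin{prop}\label{reduce}
Uniformly for $y$ in the block, with $x=x(y)$,
$$
\E_T\one_{\mathcal G}\Big|D_y/b-\sum_{\chi,I}Z_{\chi,I}(x)\Big|^2\to0.
$$
\end{prop}

\begin{proof}
On $\mathcal G$, the difference multiplied by $b$ is the sum in \eqref{L2} with
$$
v_\chi=\one_{\chi\text{ tame}}\,G_\vartheta F_\chi\big(1-\one_{\chi\in\cD}\one_{\text{(C1) fails at }h}\big)-\one_{\chi\in\cD}A_\chi M^*_\chi.
$$
In the Steinhaus model, for each $\chi$ and $h$,
\begin{equation}\label{step}
G_\vartheta(h)F_\chi(h)=A_\chi M_\chi(h)(1+O(m^{-2}))
\end{equation}
outside an event of probability $O(e^{-m^3})$. To see this, first remove the truncations in $F_\chi$ by Rankin's trick. Next apply Hoeffding's inequality to three kinds of prime sums:
\begin{itemize}
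\item $\Delta_{\chi,u}(h)-\Delta_{\chi,u}(h_u)$, of standard deviation $O(m^{-20})$;
\item $\sum_{p\le P_0}\omega_p(p^{ih/J}-1)$, of standard deviation $O(m^{-9})$;
\item the sum over squares of primes exceeding $P_0$, which is far smaller.
\end{itemize}
The other prime powers contribute $O(m^{-9})$, and $G_\vartheta(h)/G(h_0)=1+O(m^{-2})$. This gives \eqref{step}. The exceptional event can be ignored, by Cauchy--Schwarz.

Off that event,
$$
|v_\chi|^2\ll|A_\chi M_\chi|^2\Big(\one_{\chi\notin\cD^+}+\one_{\chi\text{ tame}}\big(m^{-4}+\one_{\text{(C1) holds, }h\text{ not good}}\big)\Big).
$$
For the first two terms use independence of the levels, with $\E_S\rho_m\ll1$ and $\E_SU\ll m^{10}$. For the third, pass to the Gaussian model and use Lemma~\ref{first}(ii). By \eqref{tame}, the right side of \eqref{L2} is
$$
\ll m^6b_0^2+(m^{-4}+m^{-1/2-1/200})m^{1/600}b_1^2.
$$
This is $o(b^2)$ by \eqref{scales}.
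\end{proof}

\begin{prop}\label{variance}
For $\lambda>0$, $\E_Te^{-\lambda\cV}\to\exp(-\lambda^{2/3})$. Uniformly for $x\in\cJ$, both
$$
\E_T\Big|\sum_{\chi,I}|Z_{\chi,I}(x)|^2-\cV\Big|\qquad\text{and}\qquad\E_T\sum_{\chi,I}|Z_{\chi,I}(x)|^4
$$
are negligible.
\end{prop}

\begin{proof}
On $\mathcal G$, extending the sum in $\cV$ to all of $\cX$ adds only the characters outside $\cD^+$. Their contribution tends to zero in probability, since
$$
\E_T\sum_{\chi\notin\cD^+}\min(1,|A_\chi|^2V_\chi/b^2)\ll m^6b_0^2/b^2\to0.
$$
For the extended sum, $e^{-\lambda\cV}=\prod(1-g_\chi)$, with $g_\chi$ as in Proposition~\ref{rem} for the marks $V_\chi$ and $\theta=1/\lambda$. Lemma~\ref{transfer} transfers the asymptotics of that proposition to $\E_T$, for each $r$. Bonferroni's inequalities give the first claim.

Now put $Z_I=\int_IM^*R\,e^{-ihx}dh$ and $\Sigma=\sum_I|Z_I|^2$ for a single character. For $\chi\in\cD$ we have $|A_\chi|/b\le m^{O(1)}$. By Cauchy--Schwarz, Lemma~\ref{transfer} and \eqref{tame}, it suffices to show that $\E_G(\Sigma-V)^2$ and $\E_G\sum|Z_I|^4$ are negligible. Condition on $M^*$, and put $\mu_I=\int_I|M^*|^2$ and $\mu^*=\sum\mu_I$. By \eqref{moments}, $\E\mu^{*2}\le e^{O(B)}$.

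The function $M^*\one_I$ is constant on intervals of length $\delta_m$. So the proportion of the square integral of its Fourier transform lying outside $[-H/J,H/J]$ is $O(J/H\delta_m)$, which is negligible and even $O(\exp(-m^{1/11}))$. By Lemma~\ref{rough}(i), the conditional mean of $\Sigma$ differs from $2\pi\mu^*$ by an amount negligible in $L^2$. Lemma~\ref{second} then replaces $2\pi\mu^*$ by $V$.

It remains to bound the conditional variance. If the left endpoints of $I$ and $I'$ are within $e^{-m/4}$, Lemma~\ref{rough}(ii) bounds the covariance of $|Z_I|^2$ and $|Z_{I'}|^2$ by $e^{O(m^{1/10})}\mu_I\mu_{I'}$. By \eqref{close}, these terms have total expectation $O(\exp(-m^{1/8}))$. The same estimate bounds $\E_G\sum|Z_I|^4$. By Lemma~\ref{rough}(iii), the other pairs contribute at most
$$
e^{5m/4+o(m)}\Big(\sum_I\|M^*\one_I\|_1^2\Big)^2\le e^{5m/4+o(m)}\delta_{k_1}^2\mu^{*2}\le e^{-m/4+o(m)}\mu^{*2}.\qedhere
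$$
\end{proof}

\section{Higher moments}\label{sec:mom}

The sums $R_\chi$ are too long for us to compute their higher moments in $\tau$. We compute moments in $x$ instead. For this we need only the positions of the cells.

\subsection{Absence of relations}
From now on a cell $I$ carries a label $\chi\in\cD$. We write $Z_I$ for $Z_{\chi,I}$ and $h_I$ for the left endpoint. A cell is \emph{occupied} if it contains a good point. An occupied cell is \emph{crowded} if another occupied cell $I'$ with the same label has $|h_I-h_{I'}|<e^{-k}$. Let $\cI$ be the set of occupied cells that are not crowded.

\begin{lem}\label{sparse}
i) $\frac JH\,\E_T\sum_{I\text{ crowded}}\int_\R|Z_I|^2dx$ is negligible.

ii) With probability $1-o(1)$, $|\cI|\le\exp(3m^{0.51})$.

iii) Fix nonzero integers $e_1,\dots,e_s$. Uniformly in $\eta\in\R$, the probability that some distinct $I_1,\dots,I_s\in\cI$ satisfy
$$
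\Big|\sum_ie_ih_{I_i}-\eta\Big|\le\delta_{k_1}\exp(m^{0.55})
$$
is $O(\exp(-m^{0.6}/2))$.
\end{lem}

\begin{proof}
i) Let $h$ be a good point of a crowded cell, and $h'$ a good point of a cell crowding it. Choose $u$ as in (C4) for $h'$, and put $j=\max(k,j(h,h'_u))$. By (C5), $j\le k_2$. So (C3) gives
\begin{equation}\label{dip}
W_u(h'_u)-W_j(h'_u)\le-m^{0.35}/2.
\end{equation}
For given $h,u,j$ there are $O(m^{20}e^{u-j})$ choices of $h'_u$. The indicator of \eqref{dip} is at most $e^{j-u-m^{0.35}}\rho_u(h'_u)/\rho_j(h'_u)$. By \eqref{decor}, its Gaussian expectation against $\rho_m(h)$ is $O(e^{j-u-m^{0.35}})$. Summing over $u$, $j$ and $h_u'$ leaves $m^{O(1)}e^{-m^{0.35}}$.

By Plancherel, $\int|Z_I|^2dx=2\pi b^{-2}|A_\chi|^2\int_I|M^*_\chi R_\chi|^2dh$. Also $\E_S|R_\chi|^2\ll H/J$. Majorize the indicator of crowding by the sum of the indicators of \eqref{dip}, and apply Lemma~\ref{transfer} and \eqref{tame}. This proves (i).

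ii) and iii) Call a cell a \emph{candidate} if its label is in $\cD^+$ and it satisfies
$$
W_u\ge-B\ \ (u\le k),\qquad W_k\le m^{0.51},\qquad W_{k_1}\le W_k+m^{0.31}.
$$
Occupied cells are candidates. By Lemma~\ref{transfer}, the expected number of tuples of candidates may be computed in the Gaussian model.

Let $\mathcal M$ count the intervals of level $k$, with labels in $\cD^+$, that satisfy the first two conditions. On each of them $\rho^*_k\ge\exp(k-2m^{0.51})$. So \eqref{moments} and \eqref{tame} give $\E\mathcal M^s\le\exp(2sm^{0.51}+O(B))$.

Condition on the levels up to $k$. Take $s$ cells such that those with a common label are $e^{-k}$-separated. By \eqref{decor}, they all satisfy the third condition with probability
$$
\ll\exp\big(-s(k_1-k)+2sm^{0.31}\big).
$$
Each interval of level $k$ contains $O(e^{k_1-k})$ cells. Taking $s=1$ and using Markov's inequality gives (ii).

Given their intervals of level $k$, at most $O(\exp((s-1)(k_1-k)+m^{0.55}))$ tuples of cells satisfy the relation in (iii). So the expected number of offending tuples is at most $\exp(-m^{0.6}+O(m^{0.55}))$.
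\end{proof}

\subsection{The diagonal contribution}
Put
$$
Y(x)=2\Re\Big(e^{i\Theta}\sum_{I\in\cI}Z_I(x)\Big).
$$
Let $\langle\cdot\rangle$ denote the average over $x\in x(\text{block})$.

\begin{prop}\label{gauss}
We have $\langle Y^2\rangle-2\cV\to0$ in probability. For fixed $\xi\in\R$ and $\lambda\ge0$,
$$
\Big\langle\big|\E_T\,e^{-\lambda\cV}(e^{i\xi Y(x)}-e^{-\xi^2\cV})\big|^2\Big\rangle\to0.
$$
\end{prop}

\begin{proof}
Let $S=1/(m\delta_{k_1})=o(H/J)$. For $0\le s\le S$ put
$$
Y_s(x)=2\Re\Big(e^{i\Theta}\sum_{I\in\cI}e^{-ih_Is}Z_I(x)\Big).
$$
By Lemma~\ref{sparse}(iii), with probability $1-o(1)$ the cells in $\cI$ are disjoint, even when their labels differ. Plancherel's theorem then gives
\begin{equation}\label{shift}
\frac JH\int_\R|Y(x+s)-Y_s(x)|^2dx\ll m^{-2}\,\frac JH\sum_I\int_\R|Z_I|^2dx.
\end{equation}
By \eqref{tame} and \eqref{scales}, the right side has expectation $O(m^{-2+1/600}b_1^2/b^2)=o(1)$.

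Take an independent copy of $\tau$ and the noise, marked by primes, and fix $r$. Consider the nontrivial integer combinations of the $h_I$, $I\in\cI\sqcup\cI'$, whose coefficients have absolute values summing to at most $r$. We claim that, with probability $1-o(1)$, they all exceed $\delta_{k_1}\exp(m^{0.55})$ in absolute value. For combinations from a single copy, this is Lemma~\ref{sparse}(iii) with $\eta=0$. For the others, condition on the second copy. By (ii) it supplies only $\exp(O(m^{0.51}))$ values of $\eta$, and (iii) applies to each.

On this event, fix $x$ and expand a mixed moment of $Y_s(x)$ and $Y'_s(x)$ of order at most $r$, averaged over $s\in[0,S]$. Each term with a nontrivial combination has mean $O(m\exp(-m^{0.55}))$ times its coefficient. Moreover
$$
\sum|Z_I|\le\exp(2m^{0.51})\Big(\sum|Z_I|^2\Big)^{1/2}.
$$
So these terms are negligible in total. The remaining terms give the moment obtained by replacing the $e^{-ih_Is}$ by independent uniform phases.

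By Proposition~\ref{variance} and Lemma~\ref{sparse}(i),
$$
\sum_{\cI}|Z_I(x)|^2-\cV\to0\quad\text{and}\quad\sum_{\cI}|Z_I(x)|^4\to0
$$
in mean over $x\in\cJ$ and $\tau$. Also $\cV$ is tight. Hence, outside a set of $x$ and of the two copies with probability $o(1)$, these moments are within $o(1)$ of those of independent centred Gaussians with variances $2\cV$ and $2\cV'$. Since $r$ is arbitrary, the same holds for the joint characteristic function.

Write the squared expectation in the statement as an expectation over the two copies. The integrand is bounded, so we may replace $x$ by $x+s$ and average over $s$. By \eqref{shift} we may replace $Y(x+s)$ by $Y_s(x)$, and likewise for $Y'$. The average over $s$ of
$$
(e^{i\xi Y_s}-e^{-\xi^2\cV})(e^{-i\xi Y'_s}-e^{-\xi^2\cV'})
$$
tends to zero in probability, by the previous paragraph. This proves the second claim.

For the first claim, the same expansion shows that the mean of $Y_s(x)^2$ over $s$ is $(2+o(1))\sum_{\cI}|Z_I(x)|^2$. By \eqref{shift}, the mean of $Y(x+s)^2$ over $s$, and over $x$ in any subinterval of $\cJ$ of length $\asymp H/J$, is $2\cV+o(1)$ in probability. Apply this to $x(\text{block})$ lengthened by $S$ and shortened by $S$. The two results bound $\langle Y^2\rangle$ from above and below.
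\end{proof}

\section{Conclusion}\label{sec:conc}

For $\pi L=y$ in our block, define
$$
b_L=\tfrac12\,\mu(\pi_Pe^m)^{1/2}\,b\,\sigma_y^*.
$$
This does not depend on $T$. Since $\pi_Pe^m\asymp1/J$ and $b=J^{1/3}m^{O(1)}$, we have $b_L=\sigma_LJ^{-1/6}m^{O(1)}$. This is the size asserted in Theorem~\ref{main}. The error $O(J^{-1/5})$ in Proposition~\ref{expansion} is smaller than $b_L/\sigma^*_y$ by a power of $J$. So Proposition~\ref{reduce} gives, uniformly in $y$,
\begin{equation}\label{final}
\E_T\one_{\mathcal G}\Big|\frac{\Nf-\Nbar}{b_L}-2\Re\Big(e^{i\Theta}\sum_IZ_I(x)\Big)\Big|^2\to0.
\end{equation}

\subsection*{Proof of Theorem~\ref{main}(i)}
By \eqref{tails} and Lemma~\ref{transfer}, the probability that $|A_\chi|^2V_\chi>K^2b^2$ for some $\chi$ is $O(K^{-4/3})$. Restrict $\sum Z_I$ to the other characters. By \eqref{L2} and the definition of $V$, the restricted sum has mean square at most
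$$
b^{-2}\sum_\chi\E_G|A_\chi|^2V_\chi\one(|A_\chi|^2V_\chi\le K^2b^2)+o(1)\ll K^{2/3}.
$$
Chebyshev's inequality and \eqref{final} give (i).\qed

\subsection*{Proof of Theorems~\ref{main}(ii) and \ref{clt}}
We first remove the crowded cells from \eqref{final}. Cells with the same label give orthogonal functions of $x$, and there are $m^{O(1)}$ labels with probability $1-o(1)$. So Lemma~\ref{sparse}(i) shows that the mean square over the block of
$$
(\Nf-\Nbar)/b_L-Y(x(y))
$$
tends to zero in probability. Here we have used $dx/dy\sim-1/J$. The ratio $b_L/\sigma_L$ is constant on the block up to a factor $1+o(1)$. So the first part of Proposition~\ref{gauss} gives
\begin{equation}\label{local}
\sigma_L(\tau)^2/2b_L^2-\cV\to0\quad\text{in probability}.
\end{equation}

By the second part of Proposition~\ref{gauss} and by Proposition~\ref{variance}, for fixed $\xi$ and $\lambda\ge0$,
$$
\E_T\exp\Big(i\xi\,\frac{\Nf-\Nbar}{b_L}-\lambda\cV\Big)-\exp\big(-(\xi^2+\lambda)^{2/3}\big)
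$$
tends to zero in mean square over each block, uniformly in the block. Apply Markov's inequality and a diagonal argument over rational $\xi$ and $\lambda$. This gives sets $\mathcal E_T$ of measure $o(\log T)$ off which the difference tends to zero for all such $\xi,\lambda$.

Both variables are tight, by part (i) and Proposition~\ref{variance}. So for $L\in\mathcal R_T\setminus\mathcal E_T$,
$$
\Big(\frac{\Nf-\Nbar}{b_L},\ \cV\Big)\longrightarrow\big(\sqrt{2\cV_\infty}\,\mathcal Z_0,\ \cV_\infty\big)
$$
in distribution. Here $\mathcal Z_0$ is a standard Gaussian, and $\cV_\infty$ is independent of it with Laplace transform $\exp(-\lambda^{2/3})$. The first coordinate has characteristic function $e^{-|\xi|^{4/3}}$, which proves Theorem~\ref{main}(ii). Since $\cV_\infty>0$ almost surely, \eqref{local} gives Theorem~\ref{clt}.\qed

\end{document}
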